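\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\rb}{\mathbb R}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\bf A slightly supercritical weighted energy condition of regularity
for the Navier-Stokes equations without axial symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent{\bf Abstract }
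Seregin and Zajaczkowski showed that an axially symmetric suitable weak
solution is regular if its kinetic energy, weighted by the inverse distance to
the axis, stays bounded. We remove the symmetry, replace the distance to the
axis by the parabolic distance to the one point under study, and let the
weighted energy grow like a small power of $\ln\ln\ln(1/|t|)$. The main tool is
a local backward regularity theorem with an explicit double exponential
threshold, valid for every suitable weak solution.

\vspace{1cm}
\noindent{\bf Mathematics Subject Classification}: 35Q30, 35B65, 76D05.

\section{Introduction}

This paper concerns local regularity for the three-dimensional Navier-Stokes
equations
\begin{equation}\label{11}
\pa_tv+v\cdot\na v-\Delta v+\na p=0,\qquad \dv v=0.
\end{equation}

Two lines of earlier work lead to our question. The first starts with the
theorem of Seregin and Zajaczkowski \cite{SZ}, the limiting case of a criterion
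of Chae and Lee \cite{CL}. It says that an axially symmetric suitable weak
solution is regular at the origin if
\begin{equation}\label{12}
\esssup_{-1<t<0}\int_{\{\varrho<1,\ |x_3|<1\}}\frac{|v(x,t)|^2}{\varrho}\,dx<\infty,
\qquad \varrho=\sqrt{x_1^2+x_2^2}.
\end{equation}
For symmetric flows, this condition has since been weakened. Type I
singularities are impossible \cite{KNSS,SS,S20}, and scaled energies may even
grow like a small power of a double logarithm \cite{S22,CTZ}. These later
results use the scalar equation for the swirl, which is lost together with the
symmetry.

The second line is the theory of critical norms for general flows. It begins
with the $L_{3,\infty}$-theorem of Escauriaza, Seregin, and \v Sver\'ak
\cite{ESS}, which was extended to sequences of times and to larger spaces in
\cite{S12,GKP,WZ,AB}. Tao \cite{T} made it quantitative, with a triple
logarithmic blow up rate; see also \cite{BP} and the recent double exponential
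bound \cite{DE}. Palasek \cite{P} treated the norms
$\|\varrho^{1-3/q}v\|_{L_q}$ for $3<q<\infty$, and for $2<q\leq3$ under axial
symmetry. Condition (\ref{12}) is the case $q=2$. The hypotheses of these papers
provide a large region of regularity, such as the exterior of a ball or a wide
annulus, in which backward uniqueness is applied. Without symmetry, (\ref{12})
gives only finite energy away from the axis, so it provides no such region. We
show how to do without one, and obtain an explicit rate.

We use the notation
$$B(x_0,r)=\{x\in\rb^3:\ |x-x_0|<r\},\qquad B(r)=B(0,r),\qquad B=B(1),$$
$$z_0=(x_0,t_0),\quad Q(z_0,r)=B(x_0,r)\times]t_0-r^2,t_0[,\quad Q(r)=Q(0,r),\quad Q=Q(1),$$
and $\om=\curl v$. The space $W^{-n}_2(\Omega)$ is dual to the closure of
$C^\infty_0(\Omega)$ in $W^n_2(\Omega)$. The class of solutions is that of
\cite{CKN}, in the form given in \cite{Li}.

\begin{definition}
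A pair $v$, $p$ is a suitable weak solution in $\Omega\times]T_1,T_2[$ if
$v\in L_\infty(T_1,T_2;L_2(\Omega))\cap L_2(T_1,T_2;W^1_2(\Omega))$,
$p\in L_{3/2}(\Omega\times]T_1,T_2[)$, and both (\ref{11}) and the local energy
inequality
\begin{equation}\label{13}
(\pa_t-\Delta)\tfrac12|v|^2+|\na v|^2+\dv\big((p+\tfrac12|v|^2)v\big)\leq0
\end{equation}
hold in the sense of distributions.
\end{definition}

We always take the representative of $v$ that is weakly continuous in
$L_2(\Omega)$ on $[T_1,T_2]$. The origin is called regular if $v$ is H\"older
continuous in the closure of some $Q(r)$. For a solution in $Q$, put
$$\A(t)=\int_B\frac{|v(x,t)|^2}{|x|+\sqrt{|t|}}\,dx,\qquad
N_0=2+\int_Q\big(|v|^3+|p|^{\frac32}\big)dz.$$
No symmetry is assumed in any of the following statements.

\begin{theorem}\label{t1}
There is an absolute constant $\alpha\in]0,1]$ such that, if $v$, $p$ is a
suitable weak solution in $Q$ and
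\begin{equation}\label{14}
\A_0=\esssup_{-1<t<0}\Big(\ln\ln\ln\frac{100}{|t|}\Big)^{-\alpha}\A(t)<\infty,
\end{equation}
then the origin is regular.
\end{theorem}

Since $\varrho\leq|x|$, this contains the theorem of \cite{SZ}. Condition
(\ref{14}) also holds if (\ref{12}) is satisfied with $\varrho$ replaced by
$|x|(\ln\ln\ln(100/|x|))^\alpha$. The bound is in fact needed only on a thin
set of times.

\begin{theorem}\label{t2}
There is an absolute constant $\beta\geq1$ with the following property. Let
$v$, $p$ be a suitable weak solution in $Q$ and let $N\geq N_0$. The origin is
regular in each of the two cases
$$\mathrm{(i)}\ \int_{\{t:\ \A(t)\leq N\}}\frac{dt}{|t|}\geq\exp\exp(N^\beta);
\qquad\quad \mathrm{(ii)}\ \operatorname*{ess\,lim\,inf}_{t\to0}\A(t)<\infty.$$
If $\A(t)\leq N$ for a.a. $t$, then $|v|\leq1/r_*$ in $Q(r_*)$, where
$1/r_*=\exp\exp\exp(N^\beta)$.
\end{theorem}

Both theorems follow from a statement at one scale, in which no critical bound
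is assumed.

\begin{theorem}\label{t3}
There are absolute constants $\kappa$ and $c$ with the following property. Let
$v$, $p$ be a suitable weak solution in $Q$, let $M\geq2$, and suppose that
\begin{equation}\label{15}
\int_Q\big(|v|^3+|p|^{\frac32}\big)dz\leq M,\qquad
\|\om(\cdot,0)\|_{W^{-3}_2(B)}\leq\exp(-\exp(M^\kappa)).
\end{equation}
Then the origin is regular, and $|v|\leq cM^{1/2}$ in
$B(1/50)\times[-\exp(-M^\kappa),0]$.
\end{theorem}

Rescaling Theorem \ref{t3}, with $M=N_0r^{-2}$, also gives an unconditional
result: if the origin is singular, then
$\int_{B(r)}|v(x,0)|^2dx\geq\exp(-\exp(r^{-c}))$ for all small $r$.

We do not know whether one logarithm can be removed from (\ref{14}). Thus our
results do not supersede the double logarithmic rates known under axial
symmetry or for the $L_3$-norm. The growth $\A(t)\leq C\ln(2/|t|)$ would cover
all singularities with $|v|\leq C/(|x|+\sqrt{|t|})$, and this case remains open.

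The idea behind Theorem \ref{t3} is to take a small ball in which the solution
is regular and to make it grow. On a time scale $\tau$, a Carleman inequality of
\cite{ESS} shows that the vorticity decays exponentially into the ball. A
weighted energy estimate, valid across singular times, shows that the region of
small vorticity can shrink only slowly. A second Carleman inequality shows that
the boundary of this region cannot stand still. As a result, the radius gains a
factor of about $1+\delta/\ln(1/\tau)$ on every time scale on which the
dissipation is below $(\ln(1/\tau))^{-9/10}$. Most scales are of this kind, and
the gains accumulate. The use of Leray's epochs of regularity, and the summation
of lower bounds over many scales, are taken from \cite{T}.

The letter $c$ stands for absolute constants, which may change from line to
line. Numbered constants $c_i$ are absolute and fixed.

Section 2 collects tools of the local theory and the two Carleman inequalities.
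In Section 3, scaling reduces Theorems \ref{t1} and \ref{t2} to Theorem
\ref{t3}. Section 4 proves one step of the growth of the regular ball, and
Section 5 iterates it.

\section{Preliminaries}

We need the scale-invariant quantities
$$A(z_0,r)=\sup_{t_0-r^2<t<t_0}\frac1r\int_{B(x_0,r)}|v|^2dx,\qquad
E(z_0,r)=\frac1r\int_{Q(z_0,r)}|\na v|^2dz,$$
$$C(z_0,r)=\frac1{r^2}\int_{Q(z_0,r)}|v|^3dz,\qquad
D(z_0,r)=\frac1{r^2}\int_{Q(z_0,r)}|p|^{\frac32}dz.$$
Inequality (\ref{13}) implies
\begin{equation}\label{21}
(A+E)(z_0,3r/4)\leq c\,(C^{\frac23}+C+D)(z_0,r).
\end{equation}
For a time interval $J$ and norms taken over any ball, H\"older's inequality
gives
\begin{equation}\label{22}
\int_J\|f\|_3^3\,dt\leq|J|^{\frac14}\sup_J\|f\|_2^{\frac32}
\Big(\int_J\|f\|_6^2\,dt\Big)^{\frac34}.
\end{equation}
The usual splitting of $p$ into a Calder\'on-Zygmund part and a harmonic part
gives, for a.a. $t$ and $0<r\leq r_1\leq1$,
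\begin{equation}\label{23}
\int_{B(r)}|p|^{\frac32}dx\leq c\Big(\frac r{r_1}\Big)^3\int_{B(r_1)}|p|^{\frac32}dx
+c\int_{B(r_1)}|v|^3dx,
\end{equation}
\begin{equation}\label{24}
\|p\|_{L_3(B(1/2))}\leq c\|v\|^2_{L_6(B(3/4))}+c\|p\|_{L_{3/2}(B)}.
\end{equation}

We call $v$ \emph{smooth} on a set if $v$ and all its spatial derivatives are
locally H\"older continuous there. On such a set,
\begin{equation}\label{25}
\pa_t\om-\Delta\om=\om\cdot\na v-v\cdot\na\om
\end{equation}
holds classically. We use an $\ve$-regularity criterion that does not involve
the pressure.

\begin{lemma}\label{l21}
There is an absolute $\ve_0>0$ such that the following holds. If $v$, $p$ is a
suitable weak solution in $Q(z_0,r)$ and
$\ve=A^{1/2}(z_0,r)+C^{1/3}(z_0,r)\leq\ve_0$, then $v$ is smooth in the closure
of $Q(z_0,r/4)$, and $|\na^jv|\leq c(j)\,\ve r^{-1-j}$ there for all $j\geq0$.
\end{lemma}

The bound $|v|\leq c\ve/r$ in $Q(z_0,r/2)$ is due to Wolf \cite{W}. It is stated
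in this form in \cite{CWY}, and suitable weak solutions belong to the class
considered there; see \cite{CW} and also \cite{K}. The estimates of derivatives
then follow from Serrin's linear bootstrap for the vorticity \cite{Se}.
Continuity in time follows by interpolation, since
$\pa_tv\in L_{3/2}(W^{-1}_{3/2})$.

Call $s\in]-1,0[$ \emph{admissible} if it is a Lebesgue point of
$t\mapsto v(\cdot,t)\in L_2(B)$. Almost every time is admissible, and (\ref{13})
may be integrated starting from an admissible time. The next lemma is a local
form of the forward estimates in \cite{BKT,KMT}.

\begin{lemma}\label{l22}
Let $v$, $p$ be a suitable weak solution in $Q$ and $N\geq N_0$. If $s=-r^2$ is
admissible, $\A(s)\leq N$, and $r\leq N^{-c_1}$, then
$C(0,r)+D(0,r)\leq N^{c_1}$.
\end{lemma}
\textsc{Proof} Let $K\geq1$ satisfy $Kr\leq1/4$, and put
$$W(t)=\max_{Kr\leq\rho\leq1/2}\frac1{\rho^2}\int_s^t\!\!\int_{B(\rho)}|v|^3,\qquad
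P(\rho)=\frac1{\rho^2}\int_s^t\!\!\int_{B(\rho)}|p|^{\frac32}.$$
The function $W$ is continuous and $W(s)=0$. Suppose that $W(t)\leq1$. Then
$\rho^{-2}\int_s^t\int_{B(\rho)}|v|^3\leq4N$ for $Kr\leq\rho\leq1$. By
(\ref{23}), $P(\vartheta\rho)\leq\frac12P(\rho)+cN$ for an absolute
$\vartheta\in]0,1[$, so $P(\rho)\leq cN$ in the same range of $\rho$. Also
$\int_{B(\rho)}|v(x,s)|^2dx\leq2N\rho$ there. Hence (\ref{13}) yields
$$\sup_{]s,t[}\int_{B(\rho)}|v|^2+\int_s^t\!\!\int_{B(\rho)}|\na v|^2\leq cN\rho,
\qquad Kr\leq\rho\leq1/2.$$
By (\ref{22}) and the Sobolev inequality, $W(t)\leq cK^{-1/2}N^{3/2}$. This is
at most $1/2$ if $K$ is a large absolute multiple of $N^3$. By continuity,
$W(0)\leq1$, and so $C(0,r)+D(0,r)\leq cK^2N\leq cN^7$. It remains to take $c_1$
large.\fin

The first Carleman inequality is Proposition 6.1 of \cite{ESS}, written with
the time unit $T$.

\begin{lemma}\label{l23}
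Let $a,T>0$ and $\mathcal W(x,s)=s^{-2a}e^{-|x|^2/4s}$. For
$f\in C_0^\infty(\rb^3\times]0,2T[)$,
$$\frac1T\iint e^{\frac{2as}{3T}}\mathcal W\Big(\frac as|f|^2+|\na f|^2\Big)dxds
\leq c\iint e^{\frac{2as}{3T}}\mathcal W\,|\pa_sf+\Delta f|^2dxds.$$
\end{lemma}

The second comes from the standard commutator computation. By mollification,
both apply to compactly supported $f$ with continuous $\pa_tf$ and $\na^2f$.

\begin{lemma}\label{l24}
Let $r=|x|$, let $\phi(r,t)$ and $\varpi(r)$ be smooth, and let $f$ have compact
support in $(\rb^3\setminus\{0\})\times\rb$. Assume that, on this support,
$$\phi_{rr}\geq0,\qquad|\phi_r|+|\phi_t|\leq1,\qquad 1/r\leq\varpi\leq1,\qquad|\varpi''|\leq\varpi,$$
$$\mathcal L\phi:=\phi_{tt}+4\phi_r\phi_{rt}+4\phi_r^2\phi_{rr}-\phi_{rrrr}\geq16\varpi.$$
Then
$$\iint\varpi e^{2\phi}(|f|^2+|\na f|^2)\,dxdt\leq9\iint e^{2\phi}|\pa_tf-\Delta f|^2dxdt.$$
\end{lemma}
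\textsc{Proof} We may take $f$ scalar. Put $g=re^\phi f$. Integrals and norms
below refer to the measure $r^{-2}dxdt$, and $\Delta'$, $\na'$ are the operators
on the unit sphere. We have $re^\phi(\pa_t-\Delta)f=L_1g+L_2g$, where
$$L_1=-\pa_r^2-r^{-2}\Delta'-\phi_r^2-\phi_t,\qquad L_2=\pa_t+2\phi_r\pa_r+\phi_{rr}.$$
Integration by parts gives
$$2\int L_1g\,L_2g=\int\Big(4\phi_{rr}g_r^2+\frac{4\phi_r}{r^3}|\na'g|^2+g^2\mathcal L\phi\Big)
\geq\int\varpi(16g^2-4|\na g|^2),$$
$$\int\varpi|\na g|^2=\int\varpi gL_1g+\int\Big(\varpi(\phi_r^2+\phi_t)+\frac{\varpi''}2\Big)g^2
\leq\frac15\|L_1g\|^2+3\int\varpi g^2.$$
Therefore $\|L_1g+L_2g\|^2\geq\int\varpi(g^2+|\na g|^2)$. Since
$re^\phi|\na f|\leq|\na g|+2|g|$, the lemma follows.\fin

\section{Scaling and Reduction to Theorem \ref{t3}}

In this section we assume Theorem \ref{t3}. Let $v$, $p$ be a suitable weak
solution in $Q$, let $N\geq N_0$, and put $\ve=\exp(-\exp(N^{c_2}))$ with $c_2$
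large.

\begin{lemma}\label{l31}
Let $s=-r^2$ satisfy the hypotheses of Lemma \ref{l22}. If
\begin{equation}\label{31}
\frac1r\int_{B(r)}|v(x,t')|^2dx\leq\ve\quad\mbox{for some }t'\in[-\ve r^2,0],
\end{equation}
then the origin is regular and $|v|\leq1/(\ve r)$ in $Q(\ve r)$.
\end{lemma}
\textsc{Proof} The pair $v^r=rv(rx,r^2t)$, $p^r=r^2p(rx,r^2t)$ satisfies the
first condition in (\ref{15}) with $M=N^{c_1}$. Its vorticity obeys
$\pa_t\om^r=\curl(\Delta v^r-\dv (v^r\otimes v^r))$, whence
$$\|\pa_t\om^r\|_{W^{-3}_2(B)}\leq c\big(\|v^r\|_{L_2(B)}+\|v^r\|^2_{L_3(B)}\big).$$
Together with (\ref{31}), this gives
$\|\om^r(\cdot,0)\|_{W_2^{-3}(B)}\leq c\ve^{1/2}+cM^{2/3}\ve^{1/3}$. For large
$c_2$, Theorem \ref{t3} applies and gives both assertions.\fin

\noindent\textsc{Proof of Theorem \ref{t2}} Let $\mathcal T$ be the set of
admissible times with $\A(t)\leq N$, and put
$$H=4N/\ve+2c_1\ln N+\ln(1/\ve).$$
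Choose $\beta$ so that $\exp\exp(N^\beta)\geq2H$.

In case (i), there is $t'\in\mathcal T$ such that $\mathcal T\cap]-1,t'[$ has
measure greater than $H$ with respect to $ds/|s|$. The measure of
$\mathcal T'=\mathcal T\cap]-N^{-2c_1},t'/\ve[$ then exceeds $4N/\ve$. On the
other hand, by Fubini's theorem,
$$\int_{-1}^{t'}\frac{ds}{|s|}\,\frac1{\sqrt{|s|}}\int_{B(\sqrt{|s|})}|v(x,t')|^2dx
\leq2\int_B\frac{|v(x,t')|^2\,dx}{\max(|x|,\sqrt{|t'|})}\leq4N.$$
So (\ref{31}) holds for some $s=-r^2\in\mathcal T'$, and Lemma \ref{l31}
applies. If $\A\leq N$ a.e., we may take $H<\ln(1/|t'|)<2H$. Then
$\ve r\geq e^{-2H}\geq r_*$, which gives the stated bound.

In case (ii), increase $N$ so that $\mathcal T$ accumulates at $0$. By weak lower
semicontinuity, $\int_B|v(x,0)|^2(|x|+h)^{-1}dx\leq N$ for every $h>0$. Hence
$|v(x,0)|^2/|x|$ is integrable, and (\ref{31}) holds with $t'=0$ for all small
$r$. Lemma \ref{l31} applies again.\fin

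\noindent\textsc{Proof of Theorem \ref{t1}} Take $\alpha=1/(2\beta)$. For small
$h>0$, let $N=(\A_0+1)(\ln\ln\ln(100/h))^\alpha\geq N_0$. Then $\A\leq N$ a.e.
on $]-1,-h[$, and $\ln(1/h)\geq\exp\exp(N^\beta)$ when $h$ is small enough. This
is case (i) of Theorem \ref{t2}.\fin

\section{Estimates of the Vorticity}

We now work in units in which the radius of the regular ball and the time scale
are both equal to a large number $R$. Put
$$L=\ln R,\qquad\La=L^{1/10},\qquad m(t)=\|\na v\|_2^2+\|v\|_6^2+\|p\|_3,$$
where the norms are taken over $B(4R)$ at time $t$. This section is devoted to
the following statement.

\begin{pro}\label{p41}
There are absolute constants $\delta\in]0,1/4]$ and $R_0$ with the following
property. Let $R\geq R_0$ and let $v$, $p$ be a suitable weak solution in
$B(4R)\times]-100R,0[$, smooth in $B(R)\times]-100R,0]$. Assume that
\begin{equation}\label{41}
\sup_t\int_{B(4R)}|v|^2dx+\int_{-100R}^0m\,dt\leq LR,\qquad
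\int_{-2R}^{-R}m\,dt\leq\La^{-9}R,
\end{equation}
\begin{equation}\label{42}
|\na^j\om|\leq R^{-2-j}\quad\mbox{in }B(R)\times]-100R,0],\quad j=0,1,2,
\end{equation}
\begin{equation}\label{43}
\|\om(\cdot,0)\|_{W^{-3}_2(B(R))}\leq e^{-4R}.
\end{equation}
Then $v$ is smooth in $B(R+\delta R/L)\times]-R/2,0]$, and
$|\na^j\om|\leq R^{-5}$ there for $j=0,1,2$.
\end{pro}

These hypotheses are in force throughout the section. The constants $c$ do not
depend on $\delta$. We fix $\delta$ in the proof of Lemma \ref{l45}, and $R_0$
is taken large after that. Put $R_1=R-2R/L^2$.

\begin{lemma}\label{l42}
For $R/2\leq\rho\leq R_1$,
\begin{equation}\label{44}
\int_{-2R}^{-R}\int_{B(\rho)}(|\om|^2+|\na\om|^2)\,dxdt\leq e^{-(R_1-\rho)/24}.
\end{equation}
\end{lemma}
\textsc{Proof} Let $R'=R-R/L^2$. We have $|\Delta v|\leq cR^{-3}$ in $B(R)$.
Interior elliptic estimates on balls of radius $R/L^2$ and (\ref{41}) give
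$|v|+RL^{-2}|\na v|\leq cL^{7/2}/R$ in $B(R')$. By (\ref{25}),
\begin{equation}\label{45}
|\pa_t\om-\Delta\om|^2\leq R^{-3/2}(|\om|^2+|\na\om|^2)\quad\mbox{in }B(R')\times]-100R,0].
\end{equation}
With (\ref{42}), this shows that $\|\pa_t\om\|_{L_2(B(R'))}\leq1$. Interpolation
between (\ref{43}) and the $W^1_2$-bound from (\ref{42}) gives
$\|\om(\cdot,0)\|_{L_2(B(R'))}\leq ce^{-R}$. Hence
\begin{equation}\label{46}
\|\om(\cdot,t)\|_{L_2(B(R'))}\leq ce^{-R}\quad\mbox{for }|t|\leq e^{-R}.
\end{equation}

Put $s=R-t$. Fix $s_0\in[2R,3R]$, and let $a=\rho^2/(8s_0)\in[R/96,R/16]$. The
normalized weight $\widetilde{\mathcal W}=(es_0)^{2a}\mathcal W$ satisfies
$$\begin{array}{ll}
\widetilde{\mathcal W}\geq1/c&\mbox{if }|x|\leq\rho,\ |s-s_0|\leq1,\\[2pt]
\widetilde{\mathcal W}\leq(\rho/|x|)^{4a}\leq e^{-(R'-2-\rho)/24}&\mbox{if }|x|\geq R'-2,\\[2pt]
\widetilde{\mathcal W}\leq(3e/100)^{2a}\leq e^{-R/24}&\mbox{if }s\geq100R,\\[2pt]
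\widetilde{\mathcal W}\leq(3e)^{2a}\leq e^{R/3}&\mbox{if }s\geq R.
\end{array}$$
The second line is obtained by maximizing in $s$. Let $\zeta$ be a standard
product cut-off function, supported in $B(R')\times]-100R,0[$ and equal to $1$
on $B(R'-2)\times[-99R,-e^{-R}]$. Apply Lemma \ref{l23} to $f=\zeta\om$ with
$T=R^{5/4}$. On the support of $f$, we have $a/s\geq1/c$ and
$1\leq e^{2as/3T}\leq e^{cR^{3/4}}$. The terms coming from (\ref{45}) are
absorbed, since $R^{-3/2}T\to0$. By (\ref{46}), the integral of
$|\om\,\pa_t\zeta|^2$ over $|t|\leq e^{-R}$ is at most $ce^{-R}$. We obtain
$$\int_{|s-s_0|\leq1}\int_{B(\rho)}(|\om|^2+|\na\om|^2)
\leq e^{cR^{3/4}}\Big(e^{-(R'-2-\rho)/24}+e^{-R/24}+e^{-2R/3}\Big).$$
We sum over at most $R$ values of $s_0$. As $R'-R_1=R/L^2$, (\ref{44})
follows.\fin

Next we measure the radius of the region in which the vorticity is small. Fix a
radial $\eta\in C_0^\infty(B)$ with $\eta\geq0$ and $\int\eta=1$, and let
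$\eta_\ell=\ell^{-3}\eta(\cdot/\ell)$. By Newton's theorem,
$$G_\ell=\frac1{4\pi|x|}-\eta_\ell*\frac1{4\pi|x|}$$
vanishes for $|x|\geq\ell$. For any $f$,
\begin{equation}\label{47}
f-\eta_\ell*f=-G_\ell*\Delta f,\qquad\|G_\ell\|_1\leq c\ell^2,\qquad\|\na G_\ell\|_1\leq c\ell.
\end{equation}
For $R^{-1/2}\leq k\leq1$, let $\ell=1/k$, $\bar f=\eta_\ell*f$, and
$$U_k=(u,\xi),\qquad u=v-\bar v=G_\ell*\curl\om,\qquad\xi=\ell\bar\om.$$
Then $\om=\curl u+k\xi$. Like the local pressure decompositions in \cite{W,K},
this discards the harmonic part of the velocity. Define $Y_k(t)$ and $Z_k(t)$ by
$$Y_k^2=e^{-2kZ_k}=\|wU_k\|_2^2+e^{-4kR},\qquad w=(e^{-k|x|}-e^{-3kR})_+.$$
It follows from the definitions and (\ref{47}) that
\begin{equation}\label{48}
\|U_k\|_{L_2(B(\rho))}\leq2e^{-k(Z_k-\rho)}\quad\mbox{for }\rho\leq2R,
\end{equation}
\begin{equation}\label{49}
Y_k^2\leq c\ell^2\int_{B(4R)}e^{-2k|x|}|\om|^2dx+e^{-4kR}.
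\end{equation}

\begin{lemma}\label{l43}
Let $\sigma_k=c_3(k+k^{1/3}m^{2/3}+R^{-2}m)$ with $c_3$ large. Then the function
$Z_k(t)+\int_{-100R}^t\sigma_k\,dt'$ is nondecreasing on a set of full measure.
\end{lemma}
\textsc{Proof} Write (\ref{11}) as $\pa_tv-\Delta v+F+\na\Pi=0$, where
$F=\om\times v$ and $\Pi=p+|v|^2/2$. Since $-\Delta\Pi=\dv F$,
$$\pa_tu-\Delta u+F-\bar F+\na q=0,\qquad q=\Pi-\bar\Pi=G_\ell*\dv F,$$
$$\pa_t\xi-\Delta\xi+\ell\curl\bar F=0.$$
The field $\bar v$ is smooth in $x$, and $\pa_t\bar v$ is $L_{3/2}$ in time with
values in smooth functions. So the product rule is valid for $v\cdot\bar v$ and
$|\bar v|^2$. Combining the equations for these two products with (\ref{13}),
we find
$$(\pa_t-\Delta)\tfrac12|u|^2+|\na u|^2\leq\bar v\cdot F+u\cdot\bar F-\dv(qu).$$
Add the energy identity for $\xi$ and test with the Lipschitz function $w^2$.
With $U=U_k$ and $n_\gamma=\|e^{-k|x|}U\|_{L_\gamma(B(3R+\ell))}$, this gives
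\begin{equation}\label{410}
\frac12\frac d{dt}\|wU\|_2^2+\|\na(wU)\|_2^2\leq k^2n_2^2+I_1+I_2
\end{equation}
in the sense of distributions, where
$$I_1=\int w^2\,\bar v\cdot F,\qquad
I_2=\int w^2(u\cdot\bar F-\ell\,\xi\cdot\curl\bar F)+\int q\,u\cdot\na w^2.$$

Let $\mathbb T(f)=f\otimes f-\frac12|f|^2\,\mathrm{Id}$, so that
$\dv\mathbb T(f)=\curl f\times f$ for solenoidal $f$. We have
$$\bar v\cdot F=\bar v\cdot(\om\times u)=\bar v\cdot\dv\mathbb T(u)+k\,\bar v\cdot(\xi\times u).$$
We integrate by parts and use $k\|\bar v\|_6+\|\na\bar v\|_6\leq ckm^{1/2}$. This
gives $|I_1|\leq ckm^{1/2}n_{12/5}^2$.

For $I_2$, write $F=kF_0+\dv F_1$, where
$$F_0=\xi\times\bar v,\qquad F_1=\mathbb T(v)-\mathbb T(\bar v),\qquad
|F_0|+|F_1|\leq c|U|(|v|+|\bar v|).$$
Each of $\bar F$, $\ell\curl\bar F$, and $kq$ is obtained from $(F_0,F_1)$ by a
convolution operator of norm at most $ck$ on $L_{12/7}(\rb^3)$. For
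$\na^2G_\ell$, this is the Calder\'on-Zygmund theorem. The kernels vanish for
$|x|>\ell$, so a partition into cubes of side $\ell$ gives the same bounds with
the weight $e^{-k|x|}$. Since $7/12=5/12+1/6$, we get
$|I_2|\leq ckm^{1/2}n_{12/5}^2$.

Now use $e^{-k|x|}\leq w+e^{-3kR}$. By interpolation and Young's inequality,
$$ckm^{\frac12}\|wU\|_{12/5}^2\leq ckm^{\frac12}\|wU\|_2^{\frac32}\|\na(wU)\|_2^{\frac12}
\leq\|\na(wU)\|_2^2+ck^{\frac43}m^{\frac23}Y_k^2.$$
On $B(3R+\ell)$ we have $\|U\|_6^2\leq cm$ and
$\|U\|_2^2\leq c\min(\ell^2m,LR)$. So the terms containing $e^{-3kR}$ contribute
at most $cRe^{-6kR}m\leq kR^{-2}mY_k^2$. Thus (\ref{410}) becomes
$(Y_k^2)'\leq2k\sigma_kY_k^2$, which is the assertion.\fin

From now on,
$$k=\La^{-15},\quad Z=Z_k,\quad y_0=\La^{16},\quad S=100\,\delta\La^{-10},\quad\mu=100\La^{-9}.$$
Call a pair $(X,t_*)$, with $|X-R|\leq R/L$ and $t_*\in[-7R/4,-5R/4]$,
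\emph{stationary} if
\begin{equation}\label{411}
|Z(t)-X|\leq S|t-t_*|\quad\mbox{for a.a. }t\mbox{ with }|t-t_*|\leq R/5,
\end{equation}
\begin{equation}\label{412}
m(t_*)\leq\mu,\qquad\int_{t_*-h}^{t_*+h}m\,dt\leq\mu h\quad\mbox{for }0<h\leq R/5.
\end{equation}
We will show that no such pair exists. Given one, we use the variables $y=X-|x|$
and $s=t-t_*$, and the sets
$$\mathcal R=\{-2y_0\leq y\leq\delta R,\ |s|\leq R/6\},$$
$$\mathcal D=\mathcal R\cap\Big(\{|s|\leq\La^{17}\}\cup\{y\geq\max(y_0,4S|s|)\}\Big).$$

\begin{lemma}\label{l44}
Let $(X,t_*)$ be stationary. Then $v$ is smooth in the interior of $\mathcal D$,
and
$$|v|^2+|\na v|^2+|\na^2v|^2\leq\varpi_0(y)\quad\mbox{in }\mathcal D.$$
Here $\varpi_0$ vanishes for $y<-3y_0$, is nonincreasing for $y\geq-3y_0$, and
satisfies $\varpi_0\leq c\La^{-17}$ and $\int_\rb\varpi_0\,dy\leq c/\La$.
\end{lemma}
\textsc{Proof} Let $z=(x,t)\in\mathcal D$. First suppose that $|s|\leq d^2$,
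where $d=\La^{17/2}$. Test (\ref{13}) with $\varphi^2$, where $\varphi$ is a
standard cut-off function for $Q(z,2d)$, equal to $1$ on $Q(z,d)$. On $B(x,2d)$
we have $\|v\|_2^2\leq cd^2m$ and $\|v\|_4^2+\|p\|_2\leq cd^{1/2}m$. By
(\ref{412}), the number $b=\sup_t\|\varphi v\|_2$ satisfies
$$b^2\leq c\mu d^2+cb\mu d^{3/2}.$$
Since $\mu d=100\La^{-1/2}$ is small, $A(z,d)\leq c\mu d$. By (\ref{22}),
$C(z,d)\leq c(\mu d)^{3/2}$. Lemma \ref{l21} now gives the required bound with
$c\La^{-17}$ on the right.

Next suppose that $y\geq\max(y_0,4S|s|)$. This covers every point of
$\mathcal D$ with $y\geq y_0$, because $4S\La^{17}\leq y_0$. Put $h=|s|+1$, and
note that
$$h\leq y/S,\qquad\mu h\leq\La^2y,\qquad ky\geq\La,\qquad\mu y\geq1.$$
For a.a. $t'\in]t-1,t[$, (\ref{411}) gives $Z(t')\geq X-y/2$. By (\ref{48}),
\begin{equation}\label{413}
\|U_k(\cdot,t')\|_{L_2(B(x,y/4))}\leq2e^{-ky/4}.
\end{equation}
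Hence $\Delta\bar v=-\eta_\ell*\curl(\curl u+k\xi)$ is bounded by $ce^{-ky/4}$ in
$B(x,y/5)$. With $\lambda=y/8$, (\ref{47}) yields
\begin{equation}\label{414}
|\bar v-\eta_\ell*\eta_\lambda*v|\leq cy^2e^{-ky/4}\quad\mbox{in }Q(z,1).
\end{equation}

To estimate $\eta_\lambda*v$, let $g(y)$ be the supremum of
$y^{-3}\int_{\mathcal E}|v(\cdot,t_*)|$ over sets $\mathcal E\subset B(3R)$ of
measure at most $y^3$. This function is nonincreasing. The embedding of
$\dot W^1_2(\rb^3)$ into the Lorentz space $L^{6,2}$, see \cite{Pe}, applied to
a cut-off of $v(\cdot,t_*)$, says that
\begin{equation}\label{415}
\int_0^\infty g^2dy\leq c\,m(t_*)\leq c\mu.
\end{equation}
In particular, $g^2(y)\leq c\mu/y$. In $B(2R)$ we have
$|\eta_\lambda*v(\cdot,t_*)|\leq cg(y)$ and, by (\ref{11}),
$$|\pa_t\,\eta_\lambda*v|\leq c\lambda^{-5/2}m^{1/2}+c\lambda^{-2}m.$$
By (\ref{412}) and $\mu y\geq1$, the integral of the right-hand side over
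$[t_*-h,t_*+h]$ is at most $c\mu h/y^2\leq c\La^2/y$. So
$|\eta_\lambda*v|\leq c(g(y)+\La^2/y)$ on this time interval.

Finally, (\ref{22}), (\ref{412}), and (\ref{413}) give
$\|u\|_{L_3(Q(z,1))}\leq ce^{-ky/8}(\La^2y)^{1/4}$. For large $R$, we have
$y^3e^{-ky/8}\leq1$ whenever $y\geq y_0$, because $ky_0=\La$. Combining these
bounds with (\ref{413}) and (\ref{414}), we find
$$A^{1/2}(z,1)+C^{1/3}(z,1)\leq c\big(g(y)+\La^2/y\big)\leq c\La^{-25/2}.$$
Lemma \ref{l21} applies again. We may take $\varpi_0=c\La^{-17}$ on
$[-3y_0,y_0[$ and $\varpi_0=c(g^2+\La^4/y^2)$ on $[y_0,\infty[$. Its integral is
at most $c/\La$ by (\ref{415}).\fin

\begin{lemma}\label{l45}
If $\delta$ is a sufficiently small absolute constant, there is no stationary
pair.
\end{lemma}
\textsc{Proof} Suppose that $(X,t_*)$ is stationary. We first construct a
Carleman weight on $\mathcal R$. Let $\gamma=1/200$ and $\tilde y=y+\La^{17}$,
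so that $\La^{17}/2\leq\tilde y\leq R$ on $\mathcal R$. Put
$$\Theta(y,s)=\frac{Ss^2}{\sqrt{s^2+\tilde y^2}}+\frac{y_0s^2}{s^2+\tilde y^2}+\frac{\delta s^2}R,$$
$$\varpi(y)=50\int_\rb\frac{\La\,\varpi_0(y-y')}{\La^2+y'^2}\,dy'
+\frac S{\tilde y}+\frac{y_0}{\tilde y^2}+\frac2R.$$
Keeping only $0<y'<\La$ in the integral, we see that $\varpi\geq36\varpi_0$ on
$\mathcal R$. Also $1/|x|\leq2/R\leq\varpi\leq1$ there. Since $SL=100\delta$,
\begin{equation}\label{416}
\int_{-2y_0}^{\delta R}\varpi\,dy\leq c(\delta+1/\La).
\end{equation}
The first two terms of $\Theta$ are homogeneous in $(\tilde y,s)$, of degrees
$1$ and $0$. Therefore, on $\mathcal R$,
\begin{equation}\label{417}
\begin{gathered}
|\Theta_y|+|\Theta_s|\leq c(\delta+1/\La),\qquad
|\Theta_{yy}|+|\Theta_{ys}|+|\Theta_{ss}|\leq c\varpi,\\
|\Theta_{yyyy}|+|\varpi''|\leq c\La^{-2}\varpi.
\end{gathered}
\end{equation}
Define $\phi=\psi(y)-\Theta(y,s)$, where
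$$\psi''=K\varpi,\qquad\psi(-2y_0)=0,\qquad\psi'(-2y_0)=\gamma.$$
For a given $K$, take $\delta$ small and $R$ large. Then (\ref{416}) and
(\ref{417}) imply $\gamma\leq\psi'\leq2\gamma$,
$\gamma/2\leq\phi_y\leq3\gamma$, $|\phi_s|\leq\gamma$, and
$$\phi_{yy}\geq(K-c)\varpi,\qquad
\mathcal L\phi\geq\big(\gamma^2(K-c)-c-cK\La^{-2}\big)\varpi.$$
We fix a large absolute $K$, and then $\delta$. All the hypotheses of Lemma
\ref{l24} on $\phi$ and $\varpi$ now hold on $\mathcal R$.

Next we locate the set where $\phi>0$. We have $\psi\leq(y+2y_0)/100$. So
$\phi\leq0$ for $y=-2y_0$, and also for $|s|=R/6$, where
$\Theta\geq\delta R/36$. On $\mathcal R\setminus\mathcal D$, we have
$|s|>\La^{17}$ and $y<\max(y_0,4S|s|)$. Thus $\tilde y\leq2|s|$ and
$$\Theta\geq S|s|/3+y_0/5\geq\psi.$$
Hence $\phi\leq0$ there as well.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on
$]-\infty,1]$ and to $1$ on $[2,\infty[$. Then
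$f=\chi(\phi)\chi(\delta R-y)\om$ has compact support in the interior of
$\mathcal D$. By (\ref{25}) and Lemma \ref{l44},
$$|\pa_tf-\Delta f|^2\leq2\varpi_0(|f|^2+|\na f|^2)
+c(|\om|^2+|\na\om|^2)\mathbf 1_{\mathcal D_1\cup\mathcal D_2},$$
where $\mathcal D_1=\mathcal D\cap\{\phi\leq2\}$ and
$\mathcal D_2=\mathcal D\cap\{y\geq\delta R-2\}$. We apply Lemma \ref{l24}. The
first term is absorbed, since $\varpi\geq36\varpi_0$. The set $\mathcal D_1$
contributes at most $cR^4$. On $\mathcal D_2$, we have
$e^{2\phi}\leq e^{\delta R/40}$, while (\ref{44}), with $\rho=X-\delta R+2$,
gives
\begin{equation}\label{418}
\int_{-2R}^{-R}\int_{\{y\geq\delta R-2\}}(|\om|^2+|\na\om|^2)\leq e^{-\delta R/25}.
\end{equation}
Since $\varpi\geq2/R$, we conclude that $\iint e^{2\phi}|f|^2\leq cR^5$.

If $|s|\leq1$ and $-y_0\leq y\leq\delta R-2$, then $\Theta\leq1$. So $f=\om$ and
$\phi\geq ky+\gamma y_0-1$ there. For larger $y$ we use (\ref{418}), and for
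$y<-y_0$ we use (\ref{412}). This gives
$$\int_{|s|\leq1}\int_{B(4R)}e^{2ky}|\om|^2
\leq cR^5e^{-2\gamma y_0}+e^{2kX-\delta R/25}+c\mu e^{-2\La}\leq ce^{-2\La},$$
because $y_0=L^{8/5}$. By (\ref{49}),
$$\int_{|s|\leq1}e^{2k(X-Z(t))}dt\leq c\La^{30}e^{-2\La}+2e^{-kR}<1.$$
But (\ref{411}) shows that the integrand is at least $e^{-2kS}>1/2$. This is a
contradiction.\fin

\noindent\textsc{Proof of Proposition \ref{p41}} Split $B(R_1)\setminus B(R/2)$
into shells of width at most one. We use (\ref{44}) on these shells and on
$B(R/2)$, and (\ref{41}) outside $B(R_1)$. This gives
$$\int_{-2R}^{-R}\int_{B(4R)}e^{-2k|x|}|\om|^2\leq cLR\,e^{-2kR_1}.$$
By (\ref{49}), $Z\geq R_1-L/k$ on a subset of $]-2R,-2R+1[$ of positive measure.
The second bound in (\ref{41}) and H\"older's inequality imply
$$\int_{-2R}^{-R}\sigma_k\,dt\leq c\big(\La^{-15}R+\La^{-5}\La^{-6}R+1\big)\leq c\La^{-11}R.$$
Hence, by Lemma \ref{l43}, $Z\geq R-c\La^{-11}R$ a.e. on $I=]-2R+1,-R[$.

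Put $X_1=R+2\delta R/L$, and suppose that $Z\leq X_1$ a.e. on $I$. By Lemma
\ref{l43}, $Z$ agrees a.e. on $I$ with a function whose total variation is at
most
$$2\delta R/L+c\La^{-11}R\leq3\delta R/L.$$
For a finite measure $\nu$ on $I$, the maximal inequality says that the set of
$t$ with $\nu([t-h,t+h])>\lambda h$ for some $h>0$ has length at most
$6\nu(I)/\lambda$. Apply it to $|dZ|$ with $\lambda=S$ and to $m\,dt$ with
$\lambda=\mu$. Together with $\{t\in I:m(t)>\mu\}$, the exceptional sets have
length at most $(0.18+0.06+0.01)R<R/2$. So some $t_*\in[-7R/4,-5R/4]$ lies
outside all of them. With $X$ the value at $t_*$ of the representative of $Z$,
we obtain a stationary pair, contrary to Lemma \ref{l45}. Therefore $Z(t_1)>X_1$
for a set of $t_1\in I$ of positive measure.

It remains to carry this information to the time $0$. We use the lower
frequency $k_1=R^{-1/2}$, with $\ell_1=R^{1/2}$. Since $\om=\curl u+k\xi$, the
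field $U_{k_1}$ is obtained from $U_k$ by convolution operators of $L_2$-norm at
most $c\ell_1$, whose kernels vanish for $|x|>\ell_1$. Thus, at time $t_1$,
$$Y_{k_1}\leq c\ell_1\|e^{-k_1|x|}U_k\|_{L_2(B(3R+\ell_1))}+e^{-2k_1R}\leq R^2e^{-k_1X_1}.$$
Here we used $Z(t_1)>X_1$ and $k_1\leq k$ inside $B(X_1)$, and the energy bound
outside it. So $Z_{k_1}(t_1)\geq X_1-2LR^{1/2}$. By the first bound in
(\ref{41}),
$$\int_{-2R}^0\sigma_{k_1}dt\leq cL^{2/3}R^{5/6}.$$
Lemma \ref{l43} gives $Z_{k_1}\geq X_1-R^{9/10}$ a.e. on $]-R,0[$. By (\ref{48})
and weak continuity,
\begin{equation}\label{419}
\|U_{k_1}(\cdot,t)\|_{L_2(B(R+\delta R/L+2))}\leq\exp(-R^{1/3}),\qquad-R\leq t\leq0.
\end{equation}

Let $z=(x,t)\in B(R+\delta R/L)\times]-R/2,0]$. The energy bound gives
$|\eta_{\ell_1}*v|\leq cL^{1/2}R^{-1/4}$. The difference $v-\eta_{\ell_1}*v$ is
controlled by (\ref{419}), (\ref{22}), and (\ref{41}). Hence $A(z,1)+C(z,1)$
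tends to zero uniformly as $R\to\infty$. By Lemma \ref{l21}, $v$ is smooth and
$|\na^jv|\leq c(j)$ in the closure of $Q(z,1/4)$. Moreover, (\ref{419}) implies
$\|\om(\cdot,t)\|_{W_2^{-1}(B(x,1))}\leq c\exp(-R^{1/3})$. Interpolation between
these two bounds gives
$$|\na^j\om(z)|\leq c\exp(-R^{1/3}/c)\leq R^{-5},\qquad j=0,1,2,$$
as required.\fin

\section{Proof of Theorem \ref{t3}}

Now let $m(t)=\|\na v\|_2^2+\|v\|_6^2+\|p\|_3$, with norms over $B(1/2)$. By
(\ref{15}), (\ref{21}), and (\ref{24}),
\begin{equation}\label{51}
\sup_{-1/2<t\leq0}\int_{B(1/2)}|v|^2dx+\int_{-1/2}^0m\,dt\leq cM.
\end{equation}

We begin by finding a regular ball. For small $r$, the ball $B(1/40)$ contains
at least $r^{-3}/c$ disjoint balls of radius $r$. For the center $x_0$ of one of
them, $(C+D)((x_0,0),r)\leq cMr$. Take $r$ to be a small absolute multiple of
$1/M$, and put $\rho_0=r/8$. By (\ref{21}) and Lemma \ref{l21}, $v$ is smooth in
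$B(x_0,\rho_0)\times]-\rho_0^2,0]$, and $|\na^i\om|\leq\rho_0^{-2-i}$ there for
$i=0,1,2$.

Let $\tau_j=200^{-j}$, and let $J$ be the least integer not smaller than
$M^{c_4}$, with $c_4$ large. Call $j\geq J$ \emph{good} if
$$\int_{-2\tau_j}^{-\tau_j}m\,dt\leq\rho_0(6j)^{-9/10}.$$
Put $\rho_J=\rho_0$. Let $\rho_{j+1}=(1+\delta/(6j))\rho_j$ if $j$ is good, and
$\rho_{j+1}=\rho_j$ otherwise. By (\ref{51}), for $n\geq J$, the number of
$j\in[n,2n[$ that are not good is at most
$$cM^2n^{9/10}\leq n/2.$$
Consequently $\ln\rho_{2n}\geq\ln\rho_n+\delta/48$. After at most $c\ln M$
doublings of $n$, the radius exceeds $1/20$. So the first index $j_*$ with
$\rho_{j_*}>1/20$ satisfies $j_*\leq M^{c_5}$. We choose $\kappa$ so large that
\begin{equation}\label{52}
7\cdot200^{M^{c_5}}\leq\exp(M^\kappa)\quad\mbox{for all }M\geq2.
\end{equation}

We claim that, for $J\leq j\leq j_*$, the solution is smooth in
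$B(x_0,\rho_j)\times]-100\tau_j,0]$ and satisfies there
\begin{equation}\label{53}
|\na^i\om|\leq\rho_j^{-2-i},\qquad i=0,1,2.
\end{equation}
This holds for $j=J$, since $100\tau_J\leq\rho_0^2$. If it holds for an index
$j<j_*$ that is not good, it clearly holds for $j+1$. Suppose that it holds for
a good $j<j_*$. Put $R=\rho_j^2/\tau_j$ and $\lambda=\rho_j/R$, and consider
$$v^\lambda(x,t)=\lambda v(x_0+\lambda x,\lambda^2t),\qquad
p^\lambda(x,t)=\lambda^2p(x_0+\lambda x,\lambda^2t).$$
Since $\lambda R=\rho_j$, $\lambda^2R=\tau_j$, and $B(x_0,4\rho_j)\subset B(1/2)$,
this is a suitable weak solution in $B(4R)\times]-100R,0[$. For large $c_4$, we
have $R\geq R_0$ and $j\leq L=\ln R\leq6j$.

We check the hypotheses of Proposition \ref{p41}. The scaling multiplies both
terms in (\ref{51}) by $R/\rho_j$. So the first bound in (\ref{41}) follows from
$cM/\rho_0\leq J\leq L$, and the second holds because $j$ is good. Condition
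(\ref{42}) is (\ref{53}). Finally, $\tau_j\leq\lambda\leq1$, so (\ref{15}) and
(\ref{52}) give
$$\|\om^\lambda(\cdot,0)\|_{W_2^{-3}(B(R))}
\leq\lambda^{-5/2}\|\om(\cdot,0)\|_{W_2^{-3}(B)}
\leq\tau_j^{-5/2}e^{-7/\tau_j}\leq e^{-4R}.$$
This is (\ref{43}). Since $100\tau_{j+1}=\tau_j/2$, $L\leq6j$, and
$R^{-5}\leq(2R)^{-4}$, Proposition \ref{p41} proves the claim for $j+1$.

For $j=j_*$, the ball $B(x_0,\rho_j)$ contains $B(1/40)$, and
$\tau_j\geq\exp(-M^\kappa)$ by (\ref{52}). Thus $v$ is smooth in
$B(1/40)\times[-\exp(-M^\kappa),0]$, and $|\Delta v|\leq c$ there by (\ref{53}).
In particular, the origin is regular. The interior elliptic estimate and
(\ref{51}) give $|v|\leq cM^{1/2}$ in $B(1/50)$ on the same time interval. This
completes the proof of Theorem \ref{t3} and, by Section 3, of Theorems \ref{t1}
and \ref{t2}.\fin

\end{document}
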